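\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{paralist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\proofname}{\upshape\bfseries Proof}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\era}{\mathcal E}
\newcommand{\bm}{\mathbf m}
\newcommand{\bc}{\mathbf c}
\newcommand{\bx}{\mathbf x}
\newcommand{\bw}{\mathbf w}
\newcommand{\fmu}{\boldsymbol\mu}
\newcommand{\dGP}{\boldsymbol\delta_{\mathtt{GP}}}
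\newcommand{\dGHP}{\boldsymbol\delta_{\mathtt{GHP}}}
\newcommand{\dera}{\boldsymbol\delta_{\mathtt{era}}}
\newcommand{\dPro}{d_{\mathtt{Pro}}}
\newcommand{\dis}{\mathtt{dis}}
\newcommand{\Ht}{\mathtt{Ht}}
\newcommand{\bnu}{\bar\nu}
\newcommand{\epp}{\varepsilon}

\title{\bf Mass erasure on measured $\bbR$-trees:\\ the optimal Lipschitz constant,\\ and all limits of Galton--Watson forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duquesne and Winkel proved that the mass-erasure semigroup $(\era_h)_{h\ge0}$ is continuous on the Gromov--Prokhorov space of measured $\bbR$-trees. We show that each $\era_h$ is Lipschitz, and that for every $h>0$ the best constant is exactly $2$. On a fixed tree, $\era_h$ is $1$-Lipschitz for the Prokhorov distance.

Next, we consider their invariance principle for (sub)critical Galton--Watson forests, in which the measure is an evenly spread deterministic function of the tree. We extend it to arbitrary random masses and we prove a converse. Every limit of measured Galton--Watson forests is either such a forest, or a L\'evy forest described by a two-dimensional L\'evy process and a law at the root. For limits of the second kind, we give necessary and sufficient conditions for convergence in the sense of mass erasure and in the Gromov--Prokhorov and Gromov--Hausdorff--Prokhorov senses.
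\end{abstract}

Continuum random trees go back to Aldous \cite{Al}. The L\'evy trees of Le Gall and Le Jan \cite{LGLJ} and of Duquesne and Le Gall \cite{DLG} are the ones that arise from Galton--Watson (GW) trees. A convenient way to handle such objects is to approximate them by trees with finitely many leaves. For compact $\bbR$-trees this is achieved by length erasure, which Evans, Pitman and Winter \cite{EPW} showed to be a Lipschitz semigroup for the Gromov--Hausdorff distance. Length erasure was applied to L\'evy forests in \cite{DW19}. Weill \cite{We} characterised compact L\'evy trees, without a measure, by their branching property.

For measured trees that need not be compact, Duquesne and Winkel \cite{DW} introduced \emph{mass erasure}, which takes a mass $h$ away from every fringe subtree. Their paper has two main theorems. The first \cite[Thm.~1.11]{DW} states that mass erasure is Gromov--Prokhorov continuous. Its proof uses compactness and gives no modulus of continuity. The second \cite[Thm.~5.20]{DW} is an invariance principle for GW forests whose measure is a deterministic function of the tree and obeys a law of large numbers. Random masses, the necessity of the assumptions and the description of all measured L\'evy forests are left open in \cite[Rem.~5.18 and 5.21]{DW}. Gl\"uckstad \cite{Gl} has since extended mass erasure to infinite measures, and announces applications to supercritical forests. We only consider finite measures.

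In this paper we strengthen both theorems. For the first, we start from a coupling of two measured trees and we couple their erasures inside a subset of the product of the trees. This subset is Guirardel's core \cite{Gu}, with the support of the coupling in place of a group orbit. The optimal extension of correspondences between trees without measures is due to Lang, Pav\'on and Z\"ust \cite{LPZ}. The new point here is that the core is large enough to carry the erased measures.

For the second theorem, we rely on the computation of erased GW forests in \cite{DW}, and we follow their method of passing to the limit in generating functions. The use of a two-dimensional L\'evy process is suggested in \cite[Rem.~5.21\,$(c)$]{DW}. Our converse rests on a compactness lemma, which shows that such a process is always present along subsequences unless the forests stay discrete.

\smallskip\noindent
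\textbf{Structure of this article.} The results are stated in Section~\ref{sec:main}. Section~\ref{sec:det} is deterministic and contains the proof of the Lipschitz bounds. Section~\ref{sec:GW} deals with GW and L\'evy forests.

\section{Statements of main definitions and results}\label{sec:main}

All $\bbR$-trees $(T,d,\rho)$ are rooted, complete and separable, and all measures on them are finite. We write $[\![\sigma,\sigma']\!]$ for an arc, $\sigma\wedge\sigma'$ for the most recent common ancestor, $\theta_\sigma T$ for the set of descendants of $\sigma$ (including $\sigma$), $\langle\mu\rangle$ for total mass and $\dPro$ for the Prokhorov distance. For $h\ge0$, the \emph{$h$-erasure} of $\mu$ is the unique measure such that
\begin{equation}\label{eq:era}
\era_h\mu(\theta_\sigma T)=(\mu(\theta_\sigma T)-h)_+,\qquad\sigma\in T
\end{equation}
(see \cite[Prop.~3.18]{DW}). We use the following Polish spaces of isometry classes from \cite{DW}.

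\smallskip
\begin{compactenum}
\item[$(a)$] $\bbT$ is the space of measured trees that are \emph{minimal}, i.e.\ equal to the closed span of the support and the root. Any measured tree defines an element of $\bbT$ by restriction to this span. The distance $\dGP$ is the infimum, over isometric embeddings in a common space, of the maximum of the distance between the roots and the Prokhorov distance.
\item[$(b)$] $\bbT^1_c$ is the space of compact measured trees. The distance $\dGHP$ also includes the Hausdorff distance in this maximum.
\item[$(c)$] $\bbT^*\supset\bbT$ is the space of trees that may carry diffuse mass on their boundary at infinity. The distance $\dera$ metrizes \emph{convergence in the sense of mass erasure}, which means that $\dGP(\era_h\fmu_n,\era_h\fmu)\to0$ for all $h>0$.
\end{compactenum}

\begin{theorem}\label{th:lip}
The following holds true.
\begin{compactenum}
\item[$(i)$] For all $h\ge0$ and all $\fmu_1,\fmu_2\in\bbT$,
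\[\dGP(\era_h\fmu_1,\era_h\fmu_2)\le2\,\dGP(\fmu_1,\fmu_2).\]
For every $h>0$, equality holds for some $\fmu_1\ne\fmu_2$.
\item[$(ii)$] For measures on the same tree, $\dPro(\era_h\mu_1,\era_h\mu_2)\le\dPro(\mu_1,\mu_2)$.
\item[$(iii)$] If $0<h<k$, then $\dPro(\era_h\mu,\era_k\mu)\le(1-h/k)\langle\mu\rangle$, with equality for $\mu=k\delta_\rho$.
\end{compactenum}
\end{theorem}

The constant in $(i)$ depends neither on $h$ nor on the masses or diameters of the trees. In particular, $\dGP$-convergence implies convergence of the erasures uniformly in $h\in[0,\infty)$.

We turn to random forests. The following is \cite[Def.~5.2]{DW}.

\begin{definition}\label{def:GW}
Let $\xi$ be a law on $\bbN=\{0,1,\dots\}$ with $\xi(1)=0$ and mean at most $1$. Let $c>0$, let $\phi$ be the Laplace exponent of a subordinator, and let $\Lambda_n$, $n\in\bbN$, be laws on $\bbR_+$ with Laplace transforms $\widehat\Lambda_n$.
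\begin{compactenum}
\item[$(a)$] Take a discrete GW($\xi$)-tree. Below each vertex, the ancestor included, put an edge of exponential length with rate $c$. Equip the edge with the Stieltjes measure of a $\phi$-subordinator run along it. At a vertex with $n$ children, put an atom with law $\Lambda_n$. These choices are independent. We denote by $Q$ the law of the resulting tree, rooted at the bottom of the first edge, by $M$ its mass and by $\Ht$ its height.
\item[$(b)$] Let $(N,W)$ be an $\bbN\times\bbR_+$-valued r.v. A \emph{GW forest} consists of $N$ independent trees with law $Q$ glued at their roots, with an atom $W$ at the root.
\item[$(c)$] We set $G(s,y)=c\sum_n\xi(n)s^n\widehat\Lambda_n(y)-s(c+\phi(y))$ for $s\in[0,1]$ and $y\ge0$. This function determines $Q$. The \emph{transforms at scale $a>0$} of the forest are
\begin{equation}\label{eq:transf}
\Psi(z,y)=a\,G(1-z/a,y),\qquad\Theta(z,y)=\bE\big[(1-z/a)^Ne^{-yW}\big],\qquad z\in[0,a],\ y\ge0.
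\end{equation}
\end{compactenum}
\end{definition}

For a sequence $(\bm_p)_{p\in\bbN}$ of GW forests and scales $a_p$, all these objects receive an index $p$, and we set $\psi_p=\Psi_p(\cdot,0)$.

\begin{definition}\label{def:pair}
A \emph{L\'evy pair} consists of two functions on $\bbR_+^2$ of the form
\begin{align}
\Psi(z,y)&=\alpha z+\tfrac12\beta z^2-\kappa y+\int_{\bbR_+^2\setminus\{0\}}\big(e^{-zx-yw}-1+zx\big)\,\Pi(dx,dw),\label{eq:LK}\\
\Theta(z,y)&=\bE\big[e^{-z\bx-y\bw}\big].\nonumber
\end{align}
Here $\alpha,\beta,\kappa\ge0$ and $\int(x\wedge x^2+1\wedge w)\,\Pi(dx,dw)<\infty$. We require that $\psi:=\Psi(\cdot,0)\not\equiv0$, and that $(\bx,\bw)$ is $\bbR_+^2$-valued with $\bP(\bx>0)>0$.
\end{definition}

Informally, $\psi$ is the branching mechanism, a branch point of size $x$ carries an atom $w$, and $\kappa$ is the rate at which mass is spread evenly. The root has size $\bx$ and carries an atom $\bw$.

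We prove in Lemma~\ref{lem:pair} that $\Psi(\cdot,y)$ has a unique zero $\Phi(y)$, and that
\begin{equation}\label{eq:Phi}
\Phi(y)=\bc y+\int_{(0,\infty)}(1-e^{-yx})\,\nu(dx),\qquad\bc=\kappa/\psi'(\infty),
\end{equation}
for a L\'evy measure $\nu$. We call the pair \emph{reduced} if $\bc=0$, i.e.\ if $\kappa=0$ or $\psi$ is of unbounded variation. We call it \emph{infinite} if $\nu$ has infinite mass. A reduced pair is infinite iff $\kappa>0$ or $\Pi(w>0)=\infty$.

We write $\bnu(h)=\nu((h,\infty))$, and we say that $h>0$ is \emph{regular} if $\nu(\{h\})=0<\bnu(h)$. We set
\[
\zeta_h(s,y)=\bc y+\int\big(1-e^{-y(x\wedge h)}\big)\nu(dx)+\bnu(h)e^{-hy}(1-s).
\]
The erased forests will have function $G_h$ and root variables $(N',(W'-h)_+)$, where
\begin{equation}\label{eq:erased}
G_h(s,y)=\frac{e^{hy}}{\bnu(h)}\,\Psi\big(\zeta_h(s,y),y\big),\qquad\bE\big[s^{N'}e^{-yW'}\big]=\Theta\big(\zeta_h(s,y),y\big).
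\end{equation}

\begin{theorem}\label{th:IP}
Let $(\Psi,\Theta)$ be a L\'evy pair. If $\nu\neq0$, there is a $\bbT$-valued r.v.\ $\bm$, unique in law, such that $\era_h\bm$ is the GW forest given by \eqref{eq:erased} for all regular $h$. If $\nu=0$, we let $\bm$ be a point with mass $\bw+\bc\bx$. We call $\bm$ the \emph{$(\Psi,\Theta)$-L\'evy forest}.

Let $(\bm_p)$ be GW forests such that, for some scales $a_p\to\infty$,
\begin{equation}\label{eq:hyp}
(\Psi_p,\Theta_p)\longrightarrow(\Psi,\Theta)\quad\text{pointwise on }\bbR_+^2.
\end{equation}
Such sequences exist for every L\'evy pair, and the following holds true.
\begin{compactenum}
\item[$(i)$] $\bm_p\to\bm$ in law in $(\bbT^*,\dera)$.
\item[$(ii)$] $(\bm_p)$ converges in law in $(\bbT,\dGP)$ iff the pair is reduced. The limit is then $\bm$.
\item[$(iii)$] If the pair is infinite, then $(\bm_p)$ converges in law in $(\bbT^1_c,\dGHP)$ iff
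\begin{equation}\label{eq:grey}
\lim_{z\to\infty}\limsup_{p\to\infty}\int_z^{a_p}\frac{dv}{\psi_p(v)}=0.
\end{equation}
In this case $\bm$ is a.s.\ compact and it is the limit.
\end{compactenum}
\end{theorem}

The assumptions of \cite[Thm.~5.20]{DW} imply \eqref{eq:hyp} with $\Psi(z,y)=\psi(z)-y$ and $\Theta(z,y)=e^{-x_0z}$ (see \cite[Lem.~5.23]{DW}). In that case \eqref{eq:erased} reduces to \cite[Lem.~5.15]{DW}, so $\bm$ is their \emph{standard} L\'evy forest.

Multiplying the scales by $\lambda>0$ replaces a pair by $(\lambda\Psi(z/\lambda,y),\Theta(z/\lambda,y))$ and $\nu$ by $\lambda\nu$, and leaves the forest unchanged. We call this \emph{rescaling}. The next theorem assumes nothing about the parameters of the forests.

\begin{theorem}\label{th:conv}
Let $(\bm_p)$ be any sequence of GW forests.
\begin{compactenum}
\item[$(i)$] If $(\bm_p)$ converges in law in $(\bbT^*,\dera)$, then the limit is either a GW forest or the L\'evy forest of a reduced infinite pair. The two cases exclude each other. In the second case, the pair is unique up to rescaling.
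\end{compactenum}
Let $\bm$ be the L\'evy forest of a reduced infinite pair $(\Psi,\Theta)$.
\begin{compactenum}
\item[$(ii)$] $\bm_p\to\bm$ in law in $(\bbT,\dGP)$ iff \eqref{eq:hyp} holds for some $a_p\to\infty$.
\item[$(iii)$] $\bm_p\to\bm$ in law in $(\bbT^*,\dera)$ iff there are $a_p\to\infty$ and a bounded sequence $\bc_p\ge0$ such that
\begin{equation}\label{eq:shift}
(\Psi_p,\Theta_p)(z+\bc_py,y)\longrightarrow(\Psi,\Theta)(z,y),\qquad z,y\ge0.
\end{equation}
\end{compactenum}
\end{theorem}

Since $\era_h\bm\to\bm$ as $h\to0$, part $(i)$ shows that GW forests and L\'evy forests are exactly the $\bbT^*$-valued r.v.s all of whose erasures are GW forests. None of them has mass on its boundary.

In the setting of \cite[Thm.~5.20]{DW}, all assumptions on the masses can now be replaced by convergence of the total mass to the total population of the limiting branching process.

\begin{corollary}\label{cor:mass}
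Let $\psi\not\equiv0$ be a (sub)critical branching mechanism and let $x_0>0$. Let $(\bm_p)$ be GW forests with $W_p=0$. Suppose that $\psi_p\to\psi$ pointwise and $N_p/a_p\to x_0$ in law, for some $a_p\to\infty$. Then \eqref{eq:hyp} holds with the pair $(\psi(z)-y,\,e^{-x_0z})$ iff $\bE[e^{-y\langle\bm_p\rangle}]\to e^{-x_0\psi^{-1}(y)}$ for all $y\ge0$.
\end{corollary}

\begin{remark}
Condition \eqref{eq:grey} is the one in \cite[Thm.~5.20\,$(iii)$]{DW}. It is stated in \cite[Lem.~5.19]{DW} to be equivalent to tightness of the heights, but it is in fact stronger, so we prove Theorem~\ref{th:IP}\,$(iii)$ without that lemma.

Indeed, $\psi_p(z)=pz^2/(p+z)$ is the branching mechanism with L\'evy measure $p^3e^{-px}dx$, and $\psi_p(z)\to z^2$. Take $a_p=e^p$, $N_p=\lfloor a_p\rfloor$ and $G_p(s,0)=\psi_p(a_p(1-s))/a_p$. Then $\int_z^{a_p}dv/\psi_p(v)\to1+1/z$, so \eqref{eq:grey} fails. However, Lemma~\ref{lem:GW}\,$(ii)$ below gives $a_pQ_p(\Ht>r)\to1/(r-1)$ for $r>1$, so the heights are tight.
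\end{remark}

\section{Mass erasure and couplings}\label{sec:det}

\subsection{Preliminary results}

An \emph{$\eta$-coupling} of $\mu_1$ and $\mu_2$ is a measure on $T_1\times T_2$ whose marginals $\mu_i'$ satisfy $\mu_i'\le\mu_i$ and $\langle\mu_i-\mu_i'\rangle\le\eta$. The \emph{distortion} of $R\subseteq T_1\times T_2$ is $\dis\,R=\sup_{s,t\in R}|d_1(s_1,t_1)-d_2(s_2,t_2)|$. We set $o=(\rho_1,\rho_2)$. For $r\ge0$, we denote by $\mathscr C_r$ the set of connected components of $\{\sigma:d(\rho,\sigma)>r\}$, and by $M_r(\mu)$ their total mass. We use the following known facts.

\smallskip
\begin{compactenum}
\item[\textbf{F1}] (\cite[Lem.~4.6]{DW}.) If $\dGP(\fmu_1,\fmu_2)<\eta$, then some compact $R\ni o$ with $\dis\,R\le2\eta$ carries an $\eta$-coupling. Conversely, the existence of such an $R$ implies $\dGP(\fmu_1,\fmu_2)\le\eta$.
\item[\textbf{F2}] (Strassen's theorem.) On a fixed tree, $\dPro(\mu_1,\mu_2)\le\eta$ iff the set $\{d\le\eta\}$ carries an $\eta$-coupling.
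\item[\textbf{F3}] (\cite[Prop.~3.19 and 3.20]{DW}.) On a fixed tree, $(h,\mu)\mapsto\era_h\mu$ is weakly continuous. Moreover, $\era_h\mu(C)=(\mu(C)-h)_+$ for all $C\in\mathscr C_r$.
\end{compactenum}

\smallskip
Let $V\subseteq T$ be a finite set that contains $\rho$, is closed under $\wedge$ and carries $\mu$. We view $V$ as a discrete rooted tree. A telescoping sum in \eqref{eq:era} shows that $\era_h\mu$ is carried by $V$, and that
\begin{equation}\label{eq:atoms}
\era_h\mu(\{v\})=(\mu(\theta_vT)-h)_+-\sum_{v'}(\mu(\theta_{v'}T)-h)_+=\Big(\mu(\{v\})+\sum_{v'}\big(\mu(\theta_{v'}T)\wedge h\big)-h\Big)_+,
\end{equation}
where $v'$ ranges over the children of $v$. For the second equality, distinguish whether or not $\mu(\theta_vT)\le h$. The last expression is non-decreasing in $\mu$. Thus, for finitely supported measures,
\begin{equation}\label{eq:mono}
\mu'\le\mu\quad\Longrightarrow\quad\era_h\mu'\le\era_h\mu\quad\text{and}\quad\langle\era_h\mu-\era_h\mu'\rangle\le\langle\mu-\mu'\rangle.
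\end{equation}

The following estimate is only needed in Section~\ref{sec:GW}.

\begin{lemma}\label{lem:cell}
For all $h,\epp>0$ and all integers $J\ge1$,
\[
\dPro(\mu,\era_h\mu)\le2\epp+h+M_{J\epp}(\mu)+\sum_{0\le j<J}\ \sum_{C\in\mathscr C_{j\epp}}\mu(C)\wedge h.
\]
\end{lemma}

\begin{proof}
We partition the closed ball $B(\rho,J\epp)$ into $\{\rho\}$ and the cells $C\cap B(\rho,(j+1)\epp)$, for $j<J$ and $C\in\mathscr C_{j\epp}$. Each cell has diameter at most $2\epp$, and it is obtained from $C$ by removing members of $\mathscr C_{(j+1)\epp}$. By \textbf{F3}, erasure lowers its mass by at most $\mu(C)\wedge h$. It lowers the mass of $\{\rho\}$ by at most $h$.

Couple as much mass as possible within $\{\rho\}$ and within each cell. The uncoupled mass of $\mu$ is bounded by the last three terms of the claimed bound. The uncoupled mass of $\era_h\mu$ is no larger, since $\langle\era_h\mu\rangle\le\langle\mu\rangle$. We conclude by \textbf{F2}.
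\end{proof}

\subsection{The core of a correspondence}

By a \emph{direction} at $u\in T$ we mean a connected component of $T\setminus\{u\}$, or the empty set.

\begin{definition}
Let $S\subseteq T_1\times T_2$ be finite and non-empty. Its \emph{core} $\mathcal C(S)$ is the set of pairs $(u_1,u_2)$ with the following property: for all directions $D_1$ at $u_1$ and $D_2$ at $u_2$, there is $s\in S$ such that $s_1\notin D_1$ and $s_2\notin D_2$.
\end{definition}

Clearly $S\subseteq\mathcal C(S)$.

\begin{lemma}\label{lem:dis}
We have $\dis\,\mathcal C(S)\le2\,\dis\,S$. If $T_1=T_2$ and $S\subseteq\{d\le\eta\}$, then $\mathcal C(S)\subseteq\{d\le\eta\}$.
\end{lemma}

\begin{proof}
Let $u,v\in\mathcal C(S)$. By symmetry, it suffices to show that $d_1(u_1,v_1)\le d_2(u_2,v_2)+2\,\dis\,S$, and we may assume $u_1\ne v_1$. Let $D$ be the direction at $u_1$ containing $v_1$, and let $E$ be the direction at $v_1$ containing $u_1$.

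Since $u\in\mathcal C(S)$, the set $\{s_2:s\in S,\ s_1\notin D\}$ is contained in no direction at $u_2$. So there are $a,b\in S$, possibly equal, with $a_1,b_1\notin D$ and $u_2\in[\![a_2,b_2]\!]$. Likewise there are $e,f\in S$ with $e_1,f_1\notin E$ and $v_2\in[\![e_2,f_2]\!]$. We set
\[q_i=d_i(a_i,e_i)+d_i(b_i,f_i)-d_i(a_i,b_i)-d_i(e_i,f_i).\]
In $T_1$, the arcs $[\![a_1,e_1]\!]$ and $[\![b_1,f_1]\!]$ pass through $u_1$ and then $v_1$. Bounding $d_1(a_1,b_1)$ through $u_1$ and $d_1(e_1,f_1)$ through $v_1$ gives $q_1\ge2d_1(u_1,v_1)$. In $T_2$, bounding $d_2(a_2,e_2)$ and $d_2(b_2,f_2)$ through $u_2$ and $v_2$ gives $q_2\le2d_2(u_2,v_2)$. As $|q_1-q_2|\le4\,\dis\,S$, the first claim follows.

For the second claim, let $u\in\mathcal C(S)$ with $u_1\ne u_2$. Let $D_1$ be the direction at $u_1$ containing $u_2$, and $D_2$ the direction at $u_2$ containing $u_1$. Any $s\in S$ with $s_1\notin D_1$ and $s_2\notin D_2$ satisfies $d(u_1,u_2)\le d(s_1,s_2)\le\eta$.
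\end{proof}

\begin{proposition}\label{prop:core}
Let $\pi$ be a finitely supported measure on $T_1\times T_2$ with marginals $\mu_1$ and $\mu_2$. Let $S$ consist of $o$ and the atoms of $\pi$. Then $\mathcal C(S)$ carries a finitely supported measure with marginals $\era_h\mu_1$ and $\era_h\mu_2$.
\end{proposition}

\begin{proof}
We set $V_i=\{s_i\wedge t_i:s,t\in S\}$, and we regard $V_1$ and $V_2$ as disjoint discrete rooted trees. For $v\in V_i$, let $S_v=\{s\in S:s_i\in\theta_vT_i\}$. This set is non-empty. The sets $S_{v'}$, for $v'$ a child of $v$, are disjoint proper subsets of $S_v$, and they do not contain $o$.

For $A\subseteq S$, let $F(A)=(\pi(A)-h)_+$. This function is \emph{superadditive}: $F(A)\ge\sum_lF(A_l)$ whenever the $A_l$ are disjoint subsets of $A$. By \eqref{eq:atoms}, the measure $w_i:=\era_h\mu_i$ gives mass $F(S_v)-\sum_{v'}F(S_{v'})$ to $v\in V_i$. Both $w_1$ and $w_2$ have total mass $F(S)$.

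For $u\in V_1$, let $\Gamma(u)$ be the set of $v\in V_2$ such that
\begin{compactenum}
\item[$(a)$] $S_u\cap S_v\ne\emptyset$;
\item[$(b)$] $S_u\not\subseteq S_{v'}$ for every child $v'$ of $v$;
\item[$(c)$] $S_v\not\subseteq S_{u'}$ for every child $u'$ of $u$.
\end{compactenum}

\smallskip\noindent
\emph{Step 1: if $v\in\Gamma(u)$, then $(u,v)\in\mathcal C(S)$.}
For a direction $D_1$ at $u$, the set $\{s\in S:s_1\in D_1\}$ is either empty, or $S_{u'}$ for a child $u'$ of $u$, or $S\setminus S_u$. The same holds for directions at $v$. We must check that one set of each family cannot together cover $S$. If neither is of the third kind, both miss $o$. If both are of the third kind, use $(a)$. If exactly one is, use $(b)$ or $(c)$, or the fact that $S_u$ and $S_v$ are non-empty.

\smallskip\noindent
\emph{Step 2: $\Gamma(u)$ is connected.}
Let $u^*\in V_2$ be the most recent common ancestor of $\{s_2:s\in S_u\}$. A vertex that satisfies $(a)$ is an ancestor or a descendant of $u^*$, and $(b)$ excludes exactly the strict ancestors. So $\Gamma(u)$ is the set of descendants of $u^*$ that satisfy $(a)$ and $(c)$. It contains $u^*$, because $S_{u'}\subsetneq S_u\subseteq S_{u^*}$ for each child $u'$ of $u$. Conditions $(a)$ and $(c)$ pass from a vertex to its ancestors. Hence $\Gamma(u)$ is connected in $V_2$, and $u^*$ is its vertex nearest to the root.

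\smallskip\noindent
\emph{Step 3: Hall's condition.}
By the weighted form of Hall's marriage theorem and Step~1, it is enough to prove that $w_1(U)\le w_2(\bigcup_{u\in U}\Gamma(u))$ for all $U\subseteq V_1$. Split this union into its connected components. By Step~2, each $\Gamma(u)$ lies in one of them. So it suffices to show that, for every non-empty connected $B\subseteq V_2$,
\begin{equation}\label{eq:hall}
w_1(U_B)\le w_2(B),\qquad\text{where }U_B=\{u\in V_1:\Gamma(u)\subseteq B\}.
\end{equation}

Let $b$ be the vertex of $B$ nearest to the root. Let $v_1,\dots,v_k$ be the vertices outside $B$ whose parent is in $B$, and set $C_j=S_{v_j}$. These are disjoint subsets of $S_b$. We define
\[H(A)=F(A)-\sum_{j:\,C_j\subseteq A}F(C_j),\qquad A\subseteq S,\]
so that $w_2(B)=H(S_b)$. Call a set \emph{saturated} if it contains every $C_j$ that it meets. If $A_1,\dots,A_n$, with $n\ge0$, are disjoint saturated subsets of $A$, then
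\begin{equation}\label{eq:H}
H(A_1)+\dots+H(A_n)\le H(A).
\end{equation}
Indeed, this is the superadditivity of $F$, applied to the $A_l$ and to those $C_j\subseteq A$ that lie in none of them.

Let $u\in U_B$. Then $u^*\in B$, so $S_u\subseteq S_b$. Suppose that $C_j$ meets $S_u$. Then $v_j$ is an ancestor or a descendant of $u^*$. No descendant of $v_j$ lies in $B$, so $v_j$ is a descendant of $u^*$. Since $v_j\notin\Gamma(u)$, it must violate $(c)$, i.e.\ $C_j\subseteq S_{u'}$ for some child $u'$ of $u$. It follows that $S_u$ is saturated and that
\begin{equation}\label{eq:wH}
w_1(\{u\})=H(S_u)-\sum_{u'}H(S_{u'}).
\end{equation}

We claim that $w_1(U_B\cap\theta_uT_1)\le H(S_u)$ for all $u\in U_B$, and we argue by induction from the leaves. For a child $u'$ of $u$, let $u_1,\dots,u_n$ be the elements of $U_B\cap\theta_{u'}T_1$ that have no strict ancestor in this set. The sets $S_{u_l}$ are disjoint saturated subsets of $S_{u'}$. The induction hypothesis and \eqref{eq:H} give
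\[w_1(U_B\cap\theta_{u'}T_1)\le\sum_lH(S_{u_l})\le H(S_{u'}).\]
Summing over $u'$ and adding \eqref{eq:wH} proves the claim.

Finally, we apply the claim to the elements of $U_B$ that have no strict ancestor in $U_B$, and we use \eqref{eq:H} with $A=S_b$. This proves \eqref{eq:hall}.
\end{proof}

\subsection{Proof of Theorem \ref{th:lip}}

Finitely supported measures are weakly dense, and $\dGP\le\dPro$ on a fixed tree. By \textbf{F3}, it therefore suffices to prove the three inequalities for finitely supported measures.

Let $\dGP(\fmu_1,\fmu_2)<\eta$, and let $\pi$ be an $\eta$-coupling as in \textbf{F1}, with marginals $\mu_i'\le\mu_i$. It is finitely supported, and the set $S$ of Proposition~\ref{prop:core} satisfies $\dis\,S\le2\eta$. That proposition provides a measure $\pi'$ on $\mathcal C(S)$ with marginals $\era_h\mu_i'$. By \eqref{eq:mono}, $\pi'$ is an $\eta$-coupling of $\era_h\mu_1$ and $\era_h\mu_2$. By Lemma~\ref{lem:dis}, its atoms together with $o$ have distortion at most $4\eta$. Then \textbf{F1} gives $\dGP(\era_h\fmu_1,\era_h\fmu_2)\le2\eta$, which is the inequality in $(i)$. The same argument, with \textbf{F2} and the second part of Lemma~\ref{lem:dis}, proves $(ii)$.

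To see that $2$ is optimal, fix $0<2\eta<h$. Let $T_1$ be a star with four legs of length $\eta$, rooted at its centre, with an atom $h$ at each tip. Let $T_2=[-2\eta,2\eta]$, rooted at $0$, with an atom $2h$ at each end. Pair two tips with each end, and pair the roots. The distortion is $2\eta$, so $\dGP(\fmu_1,\fmu_2)\le\eta$. On the other hand,
\[\era_h\mu_1=3h\,\delta_{\rho_1},\qquad\era_h\mu_2=h\,(\delta_{-2\eta}+\delta_0+\delta_{2\eta}).\]
For $\epp<2\eta$, an $\epp$-coupling of these measures must pair $\rho_1$ with both ends of $T_2$. Its support then has distortion at least $4\eta>2\epp$. By \textbf{F1}, $\dGP(\era_h\fmu_1,\era_h\fmu_2)\ge2\eta$, so equality holds in $(i)$.

For $(iii)$ we combine homogeneity and monotonicity, in the manner of B\'enilan and Crandall \cite{BC}. With $t=h/k$, \eqref{eq:era} and \eqref{eq:mono} give $t\,\era_k\mu=\era_h(t\mu)\le\era_h\mu$. So $t\,\era_k\mu$ lies below both $\era_h\mu$ and $\era_k\mu$, and it differs from each by a mass of at most $(1-t)\langle\mu\rangle$. The inequality follows from \textbf{F2}. The case of equality is immediate. \hfill$\blacksquare$

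\section{Application to Galton--Watson and L\'evy forests}\label{sec:GW}

We recall the following from \cite[Thm.~1.12 and 4.32]{DW}. Here $(h_n)$ is any sequence that strictly decreases to $0$.

\smallskip
\begin{compactenum}
\item[\textbf{F4}] The law of a $\bbT^*$-valued r.v.\ $\bm$ is determined by the laws of the $\era_{h_n}\bm$, and every family of laws that is consistent under erasure arises in this way. We have $\era_h\bm\to\bm$ for $\dera$ as $h\to0$. Convergence in law for $\dera$ is equivalent to convergence in law for $\dGP$ of the $h_n$-erasures, for all $n$. It implies tightness of the total masses and of the heights of the $h$-erasures, for each $h>0$.
\end{compactenum}

\smallskip\noindent
We also use that the image of the measure under $d(\rho,\cdot)$ is weakly continuous for $\dGP$ \cite[Thm.~4.21\,$(v)$]{DW}. On $\bbT^*$, the quantity $M_r$ includes the mass on the boundary. By \textbf{F3},
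\begin{equation}\label{eq:Mr}
M_r(\era_h\fmu)\uparrow M_r(\fmu)\quad\text{as }h\downarrow0.
\end{equation}

\subsection{Transforms of measured Galton--Watson forests}

Consider a GW forest $\bm$ with transforms $(\Psi,\Theta)$ at scale $a$. We set $\psi=\Psi(\cdot,0)$ and $\Delta=\psi-\Psi$. With $s=1-z/a$,
\begin{equation}\label{eq:Delta}
\psi(z)=ac\Big(\sum_n\xi(n)s^n-s\Big),\qquad\Delta(z,y)=ac\sum_n\xi(n)s^n\big(1-\widehat\Lambda_n(y)\big)+as\,\phi(y).
\end{equation}
Thus $\psi>0$ on $(0,a]$. The derivative $\psi'$ is nonnegative, non-decreasing and concave, and $\psi'(a)=c$. The function $\Psi$ is non-decreasing in $z$ and non-increasing in $y$.

We let $\nu$ be the restriction of $aQ(M\in\cdot)$ to $(0,\infty)$. We define $\Phi$ by the first formula of \eqref{eq:Phi}, and $\bnu$ and $\zeta_h$ as in Section~\ref{sec:main}, all with $\bc=0$. For both GW forests and L\'evy pairs, we define $u_r$ by
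\[u_r(0)=0,\qquad\int_{u_r(z)}^z\frac{dv}{\psi(v)}=r.\]
The function $u_r$ is continuous and strictly increasing, and $u_r(z)\downarrow0$ as $r\to\infty$.

\begin{lemma}\label{lem:GW}
For a GW forest $\bm$, the following holds true.
\begin{compactenum}
\item[$(i)$] $\Psi(z,y)$ has the sign of $z-\Phi(y)$, and $\bE[e^{-y\langle\bm\rangle}]=\Theta(\Phi(y),y)$.
\item[$(ii)$] Given $Z_r:=\#\mathscr C_r$, the components above level $r$ are independent trees with law $Q$. We have $\bE[Z_r\,|\,N]\le N$ and $aQ[1-(1-z/a)^{Z_r}]=u_r(z)$. In particular,
\[aQ(\Ht>r)=u_r(a),\qquad\bE\big[e^{-yM_r(\bm)}\big]=\Theta\big(u_r(\Phi(y)),0\big).\]
\item[$(iii)$] If $\bnu(h)>0$, then $\era_h\bm$ is the GW forest given by \eqref{eq:erased}. Its edge lengths have rate $\psi'(\bnu(h))$. The formula for the root also holds if $\bnu(h)=0$.
\end{compactenum}
\end{lemma}

\begin{proof}
Parts $(i)$ and $(ii)$ restate \cite[Lem.~5.7 and Thm.~5.10]{DW} in the variable $z=a(1-s)$.

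For $(iii)$, set $q=Q(M>h)$ and $A(y)=Q[e^{-yM}\mathbf 1_{\{M\le h\}}]$. By \cite[Prop.~5.12]{DW}, $\era_h\bm$ is a GW forest. The two identities in part $(i)$ of that proposition combine into
\[qe^{-hy}G_h(s,y)=G\big(A(y)+qe^{-hy}s,\ y\big).\]
Since $a(1-A(y)-qe^{-hy}s)=\zeta_h(s,y)$ and $aq=\bnu(h)$, this is the first formula of \eqref{eq:erased}. The edge rate is $-\partial_sG_h(0,0)=\psi'(\bnu(h))$.

Let $M^1,\dots,M^N$ be the masses of the trees of $\bm$. The root of $\era_h\bm$ has degree $N'=\#\{i:M^i>h\}$ and mass $(W'-h)_+$, where $W'=W+\sum_iM^i\wedge h$. Conditioning on $(N,W)$ gives the second formula.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $(\bm_p)$ be GW forests such that $(N_p,W_p)$ converges in law. Suppose that $G_p\to G$ pointwise, where $G$ is continuous and $G(0,0)>0$. Then $G$ is of the form of Definition~\ref{def:GW}\,$(c)$, and $(\bm_p)$ converges in law in $(\bbT^1_c,\dGHP)$ to the corresponding GW forest.
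\end{lemma}

\begin{proof}
Let $F_p(s,y)=G_p(s,y)+s(c_p+\phi_p(y))$. By \cite[Prop.~5.6]{DW}, the conclusion holds if $F_p$ and $\phi_p$ converge pointwise to continuous limits, the first of which is not identically zero.

Since $\xi_p(1)=0$ and $\xi_p$ has mean at most $1$, we have $\xi_p(0)\ge\frac12$. Hence $c_p\le2G_p(0,0)$. Also $0\le\phi_p(y)\le-G_p(1,y)$. So for fixed $y$, the power series $G_p(\cdot,y)$ are uniformly bounded on the unit disc. By Vitali's theorem, their linear coefficients $-(c_p+\phi_p(y))$ converge. Thus $c_p$, $\phi_p$ and $F_p$ converge. The limit of $\phi_p$ is concave and bounded by $-G(1,\cdot)$, which vanishes continuously at $0$. So it is continuous, and so is the limit of $F_p$. The latter equals $G(0,0)>0$ at the origin.
\end{proof}

\subsection{L\'evy pairs}

For a L\'evy pair, we again set
\[\Delta(z,y)=\psi(z)-\Psi(z,y)=\kappa y+\int e^{-zx}(1-e^{-yw})\,\Pi(dx,dw).\]
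The function $\psi$ increases strictly from $0$ to $\infty$, and $\Delta$ is nonnegative and non-increasing in $z$. So $\Psi(\cdot,y)$ has a unique zero $\Phi(y)$, and $\Psi(z,y)$ has the sign of $z-\Phi(y)$.

\begin{lemma}\label{lem:pair}
Let $(\Psi,\Theta)$ be a L\'evy pair.
\begin{compactenum}
\item[$(i)$] There are GW forests that satisfy \eqref{eq:hyp}.
\item[$(ii)$] Formula \eqref{eq:Phi} holds. A reduced pair is infinite iff $\kappa>0$ or $\Pi(w>0)=\infty$.
\item[$(iii)$] Under \eqref{eq:hyp}, the convergence is locally uniform, $\Phi_p\to\Phi$ pointwise, and
\begin{equation}\label{eq:nu}
(1\wedge x)\,\nu_p(dx)\longrightarrow\bc\,\delta_0(dx)+(1\wedge x)\,\nu(dx)\quad\text{weakly on }\bbR_+.
\end{equation}
\item[$(iv)$] The functions $(\Psi,\Theta)(z+\bc y,y)$ form a reduced L\'evy pair, which we call the \emph{reduction} of $(\Psi,\Theta)$. It has the same $\nu$, and it gives the same right-hand sides in \eqref{eq:erased}.
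\end{compactenum}
\end{lemma}

\begin{proof}
We prove $(i)$. For $a>0$, we expand $\Psi(a(1-s),y)/a$ in powers of $s$. For $n\ge2$, the coefficient of $s^n$ is
\[\frac{a^{n-1}}{n!}\Big(\beta\mathbf 1_{\{n=2\}}+\int x^ne^{-ax-yw}\,\Pi(dx,dw)\Big),\]
which is the Laplace transform in $y$ of a finite measure. The coefficient of $s$ is $-(c+\phi(y))$, where $c=\psi'(a)$ and $\phi(y)=\int xe^{-ax}(1-e^{-yw})\,\Pi(dx,dw)$.

The constant term is $(\psi(a)-\Delta(a,y))/a$. We replace it by $a^{-1}\psi(a)\exp(-\Delta(a,y)/\psi(a))$, which is the Laplace transform of a finite measure because $\Delta(a,\cdot)$ is a Laplace exponent. At $y=0$, the resulting function is $\psi(a(1-s))/a$, which is nonnegative and vanishes at $s=1$. So its coefficients define a probability law $\xi$ with $\xi(1)=0$ and mean at most $1$. We have thus obtained a function $G$ as in Definition~\ref{def:GW}. Its transform at scale $a$ differs from $\Psi(z,y)$ by at most $\Delta(0,y)^2/(2\psi(a))$, which tends to $0$ as $a\to\infty$. For the root, we take $W=\bw$ and $N$ conditionally Poisson with mean $a\bx$. The transform of $(N,W)$ at scale $a$ is then $\Theta$.

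Next we assume \eqref{eq:hyp}. The convergence is locally uniform, because the functions are monotone in each variable and the limits are continuous. Comparing signs with Lemma~\ref{lem:GW}\,$(i)$ gives $\Phi_p\to\Phi$. Also $\Phi(0+)=0$, since $\Psi(z,y)\to\psi(z)>0$ as $y\to0$ for each $z>0$. By the continuity theorem for Laplace exponents of subordinators, $\Phi$ has the form \eqref{eq:Phi} for some $\bc\ge0$, and \eqref{eq:nu} holds. This proves $(iii)$.

To identify $\bc$, we note that $\kappa y\le\Delta(z,y)\le\Delta(0,y)=\kappa y+o(y)$ as $y\to\infty$. As $\psi(\Phi(y))=\Delta(\Phi(y),y)$, we get $\psi(\Phi(y))/y\to\kappa$. If $\Phi$ is unbounded, this gives $\bc=\kappa/\psi'(\infty)$. If $\Phi$ is bounded, it gives $\kappa=0=\bc$. Moreover, if $\kappa>0$ or $\Pi(w>0)=\infty$, then $\Delta(z,y)\to\infty$ as $y\to\infty$ for each $z$, so $\Phi$ is unbounded. Otherwise $\Delta$ is bounded, and hence so is $\Phi$. This proves $(ii)$.

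For $(iv)$, we may assume $\bc>0$. Then $\psi'(\infty)<\infty$ and
\[\Psi(z,y)=\psi'(\infty)z-\kappa y-\int(1-e^{-zx-yw})\,\Pi(dx,dw).\]
The substitution $z\mapsto z+\bc y$ removes the term $\kappa y$. It replaces $\Pi$ and the law of $(\bx,\bw)$ by their images under $(x,w)\mapsto(x,w+\bc x)$. Both $\Phi$ and $\zeta_h$ decrease by $\bc y$, so \eqref{eq:erased} is unchanged.
\end{proof}

\subsection{Proof of Theorem \ref{th:IP}}

We assume \eqref{eq:hyp}, which is possible by Lemma~\ref{lem:pair}\,$(i)$. Note that $(N_p/a_p,W_p)$ converges in law to $(\bx,\bw)$.

\smallskip\noindent
\textbf{Construction of $\bm$ and proof of $(i)$.}
Let $h$ be regular. By \eqref{eq:nu}, $\bnu_p(h)\to\bnu(h)$ and $\zeta_{p,h}\to\zeta_h$. By Lemma~\ref{lem:GW}\,$(iii)$ and local uniform convergence, the two functions that describe $\era_h\bm_p$ converge to those in \eqref{eq:erased}. These limits are continuous, and $G_h(0,0)=\psi(\bnu(h))/\bnu(h)>0$. By Lemma~\ref{lem:cont}, $\era_h\bm_p$ converges in law in $(\bbT^1_c,\dGHP)$ to the GW forest \eqref{eq:erased}.

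We record two properties of this forest. Solving $\zeta_h(s,y)=\Phi(y)$ for $s$ and using Lemma~\ref{lem:GW}\,$(i)$, we find that
\begin{equation}\label{eq:masslaw}
\text{the mass of each of its trees has law }\ \nu(h+\cdot\,)/\bnu(h)\ \text{ on }(0,\infty).
\end{equation}
In particular these masses are positive, so the forest is minimal. Also $\zeta_h(s,0)=\bnu(h)(1-s)$. So at scale $\bnu(h)$ and at $y=0$, its transforms are the restrictions of $\psi$ and $\Theta(\cdot,0)$ to $[0,\bnu(h)]$.

If $\nu\ne0$, there is a sequence of regular values that decreases to $0$. The limiting laws are consistent under erasure, by the semigroup property and Theorem~\ref{th:lip}. By \textbf{F4}, they define a $\bbT^*$-valued r.v.\ $\bm$, unique in law, and $\bm_p\to\bm$ in law for $\dera$. If $\nu=0$, the root transform of Lemma~\ref{lem:GW}\,$(iii)$ tends to $\Theta(\bc y,y)$ for every $h>0$. Then $\era_h\bm_p$ converges to a point with mass $(\bw+\bc\bx-h)_+$, and the same conclusion holds.

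It remains to show that $\bm\in\bbT$. We apply Lemma~\ref{lem:GW}\,$(ii)$ to $\era_h\bm$ at scale $\bnu(h)$. By \eqref{eq:masslaw},
\[\bE\big[e^{-yM_r(\era_h\bm)}\big]=\Theta\Big(u_r\Big(\int\big(1-e^{-y(x-h)_+}\big)\nu(dx)\Big),0\Big).\]
Letting $h\to0$ and using \eqref{eq:Mr}, we get
\begin{equation}\label{eq:Mlim}
\bE\big[e^{-yM_r(\bm)}\big]=\Theta\big(u_r(\Phi(y)-\bc y),0\big).
\end{equation}
This is trivially true if $\nu=0$. The right-hand side tends to $1$ as $r\to\infty$. So $\bm$ a.s.\ has no mass on its boundary, i.e.\ $\bm\in\bbT$.

\smallskip\noindent
\textbf{Proof of $(ii)$.}
Since $\psi_p\to\psi$ locally uniformly, the corresponding functions $u^p_r$ converge to $u_r$ locally uniformly. So Lemma~\ref{lem:GW}\,$(ii)$ gives
\begin{equation}\label{eq:Mp}
\bE\big[e^{-yM_r(\bm_p)}\big]\longrightarrow\Theta\big(u_r(\Phi(y)),0\big).
\end{equation}
Suppose that $(\bm_p)$ converges in law for $\dGP$. The limit is $\bm$, by $(i)$. Then $M_r(\bm_p)\to M_r(\bm)$ in law for all $r$ outside a countable set. Both $u_r$ and $\Theta(\cdot,0)$ are strictly monotone, so \eqref{eq:Mlim} and \eqref{eq:Mp} force $\bc=0$.

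Conversely, let $\bc=0$. We apply Lemma~\ref{lem:cell} to the measure $\mu_p$ of $\bm_p$, with $\epp$ fixed. By \eqref{eq:Mp}, $M_{J\epp}(\mu_p)\to0$ in probability as $p\to\infty$ and then $J\to\infty$. By Lemma~\ref{lem:GW}\,$(ii)$, the conditional mean of the double sum, given $N_p$, is at most
\[J\,\frac{N_p}{a_p}\int(x\wedge h)\,\nu_p(dx).\]
Here $N_p/a_p$ is tight. By \eqref{eq:nu}, the integral tends to $\int(x\wedge h)\,\nu(dx)$, which vanishes as $h\to0$. As $\epp$ is arbitrary, we obtain
\begin{equation}\label{eq:approx}
\lim_{h\to0}\limsup_{p\to\infty}\bP\big(\dPro(\mu_p,\era_h\mu_p)>\eta\big)=0,\qquad\eta>0.
\end{equation}
For $\dGP$, we know that $\era_h\bm_p\to\era_h\bm$ in law and that $\era_h\bm\to\bm$ a.s. Together with \eqref{eq:approx}, this implies $\bm_p\to\bm$ in law, by \cite[Thm.~3.2]{Bi}.

\smallskip\noindent
\textbf{Proof of $(iii)$.}
Let $v_p(r)=a_pQ_p(\Ht>r)=u^p_r(a_p)$, so that $\int_{v_p(r)}^{a_p}dv/\psi_p(v)=r$.

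If \eqref{eq:grey} fails, then $v_p(\epp)\to\infty$ along a subsequence, for some $\epp>0$. The number of trees of $\bm_p$ with height above $\epp$ is binomial with parameters $N_p$ and $v_p(\epp)/a_p$. It is not tight, since $\bP(\bx>0)>0$. The highest points of these trees are at mutual distance at least $2\epp$. So the laws of the $\bm_p$ are not tight for $\dGHP$.

Now assume \eqref{eq:grey}. Then $\limsup_pv_p(\epp)<\infty$ for all $\epp>0$. Since $v_p(r)=u^p_{r-1}(v_p(1))$, we get $\limsup_pv_p(r)\to0$ as $r\to\infty$, so the heights of the $\bm_p$ are tight. By Fatou's lemma, $\int^\infty dv/\psi(v)<\infty$. Hence $\psi'(\infty)=\infty$, so $\bc=0$ and \eqref{eq:approx} holds.

Let $T_p$ be the tree of $\bm_p$, and let $T_{p,h}\subseteq T_p$ be that of $\era_h\bm_p$. Suppose that $T_p$ has height at most $J\epp$ and contains a point $\sigma$ at distance more than $2\epp$ from $T_{p,h}$. The arc from $T_{p,h}$ to $\sigma$ meets a level $j\epp$, with $j<J$, within distance $\epp$ of its starting point. The component in $\mathscr C_{j\epp}$ that contains $\sigma$ is disjoint from $T_{p,h}$. So its mass is at most $h$, while its height exceeds $\epp$. Given $N_p$, the mean number of such components is at most $J(N_p/a_p)\,q_{p,h}$, where
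\[q_{p,h}=a_pQ_p(\Ht>\epp,\ M\le h).\]

A tree with a component of mass more than $h$ above level $\epp$ satisfies $\Ht>\epp$ and $M>h$. By Lemma~\ref{lem:GW}\,$(ii)$, this event has probability $u^p_\epp(\bnu_p(h))/a_p$. Therefore
\[q_{p,h}\le u^p_\epp(a_p)-u^p_\epp(\bnu_p(h))\le\psi_p(v_p(\epp))\int_{\bnu_p(h)}^{a_p}\frac{dv}{\psi_p(v)}.\]
For the last inequality, note that $1/\psi_p$ has the same integral over an interval and over its image under $u^p_\epp$. As $\nu$ is infinite, \eqref{eq:grey} gives $\lim_{h\to0}\limsup_pq_{p,h}=0$.

Thus \eqref{eq:approx} also holds with the Hausdorff distance between $T_p$ and $T_{p,h}$ in place of $\dPro$, and hence with $\dGHP(\bm_p,\era_h\bm_p)$. We have seen that $\era_h\bm_p\to\era_h\bm$ in law for $\dGHP$ when $h$ is regular. So, along regular $h\to0$, the laws of the $\era_h\bm$ are Cauchy for the Prokhorov metric over the Polish space $\bbT^1_c$, and $(\bm_p)$ converges in law to their limit. By \cite[Thm.~1.14\,$(i)$ and Lem.~4.38]{DW}, tightness of these laws implies that $\bm$ is a.s.\ compact and that $\dGHP(\era_h\bm,\bm)\to0$ a.s. So the limit is $\bm$. \hfill$\blacksquare$

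\subsection{A compactness lemma}

The next lemma derives compactness of the full transforms $\Psi_p$ from information on the total mass of a tree and on a single branching rate.

\begin{lemma}\label{lem:comp}
Let $(\bm_p)$ be GW forests with scales $a_p\ge1$. Assume the following.
\begin{compactenum}
\item[$(a)$] $0<\liminf_p\psi_p'(1)\le\limsup_p\psi_p'(1)<\infty$.
\item[$(b)$] $\lim_{y\to0}\limsup_p\Phi_p(y)=0$.
\item[$(c)$] The r.v.s $(N_p/a_p,W_p)$ are tight, and $\limsup_p\Theta_p(1,0)<1$.
\end{compactenum}
If $(a_p)$ is bounded, then a subsequence of $(\bm_p)$ converges in law for $\dGHP$ to a GW forest. If $a_p\to\infty$, then a subsequence satisfies \eqref{eq:hyp} for some L\'evy pair. Moreover, $(b)$ follows from $(c)$ if the total masses $\langle\bm_p\rangle$ are tight.
\end{lemma}

\begin{proof}
The function $1-\Theta_p(\cdot,0)$ is concave and non-decreasing, and it vanishes at $0$. So Lemma~\ref{lem:GW}\,$(i)$ gives
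\[(\Phi_p(y)\wedge1)\,(1-\Theta_p(1,0))\le1-\Theta_p(\Phi_p(y),0)\le1-\bE\big[e^{-y\langle\bm_p\rangle}\big].\]
This proves the last assertion.

Since $\psi_p'$ is nonnegative, non-decreasing and concave,
\begin{equation}\label{eq:psi}
(z\wedge1)\,\psi_p'(1)\le\psi_p'(z)\le(z\vee1)\,\psi_p'(1),\qquad z\in[0,a_p].
\end{equation}
We next bound $\Delta_p(0,y)$. Let $t=z/a_p\le\frac12$ and $s=1-t$. For every $n\in\bbN$,
\[s^n+(s^n-1+nt)\ge e^{-4}.\]
Indeed, both terms are nonnegative. The first is at least $e^{-2nt}\ge e^{-4}$ if $nt\le2$, and the second is at least $1$ otherwise. Since $\xi_p$ has mean at most $1$, we also have $a_pc_p\sum_n\xi_p(n)(s^n-1+nt)\le\psi_p(z)$. It follows from \eqref{eq:Delta} that
\[\Delta_p(0,y)\le e^4\big(\Delta_p(z,y)+\psi_p(z)\big).\]
By $(b)$, we may take $z=\Phi_p(y)$ for small $y$ and large $p$. For this choice, $\Delta_p(z,y)=\psi_p(z)$. Hence $\Delta_p(0,y)\le2e^4\psi_p(\Phi_p(y))$, and $(a)$, $(b)$ and \eqref{eq:psi} yield
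\begin{equation}\label{eq:D0}
\lim_{y\to0}\limsup_{p\to\infty}\Delta_p(0,y)=0.
\end{equation}

Suppose that $(a_p)$ is bounded. By \eqref{eq:psi}, $c_p=\psi_p'(a_p)$ stays in a compact subset of $(0,\infty)$. The $\xi_p$ are tight, as their means are at most $1$. By \eqref{eq:Delta} and \eqref{eq:D0}, the joint laws of the number of children and the atom of a vertex are tight, and so are the laws at time $1$ of the $\phi_p$-subordinators. Along a subsequence, these laws, $c_p$ and the law of $(N_p,W_p)$ all converge. Lemma~\ref{lem:cont} then applies.

Suppose now that $a_p\to\infty$. Let $(X_p,L_p)$ be the sum of two independent vectors. The first is compound Poisson, with jumps $((n-1)/a_p,w)$ of intensity $a_pc_p\xi_p(n)\Lambda_{p,n}(dw)$. The second is $(0,S)$, where $S$ has Laplace exponent $a_p\phi_p$. Then $(X_p,L_p)$ is infinitely divisible, and
\begin{equation}\label{eq:XL}
\log\bE\big[e^{-zX_p-yL_p}\big]=e^{z/a_p}\,\Psi_p\big(a_p(1-e^{-z/a_p}),y\big).
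\end{equation}
The $L_p$ are tight by \eqref{eq:D0}. By \eqref{eq:psi}, $\bE[e^{-zX_p}]$ is bounded in $p$ for each $z\ge0$. Since $\bE[X_p]=-\psi_p'(0)\le0$, it follows that $\bE|X_p|$ is bounded. So along a subsequence, $(X_p,L_p)$ converges in law to an infinitely divisible vector $(X,L)$. By uniform integrability, the transforms \eqref{eq:XL} converge to $\Psi(z,y):=\log\bE[e^{-zX-yL}]$.

The jumps of $X_p$ are at least $-1/a_p$, so the L\'evy measure of $(X,L)$ is carried by $\bbR_+^2$ \cite[Thm.~8.7]{Sa}. We have $L\ge0$. By Fatou's lemma and the uniform integrability of the negative parts, $X$ is integrable and $\bE[X]\le0$. Hence the L\'evy--Khintchine formula for $(X,L)$ takes the form \eqref{eq:LK}, with $\alpha=-\bE[X]$. By monotonicity in $z$, \eqref{eq:XL} gives $\Psi_p\to\Psi$ pointwise. By $(a)$ and \eqref{eq:psi}, $\psi\not\equiv0$.

Finally, by $(c)$, a further subsequence of $(N_p/a_p,W_p)$ converges in law to some $(\bx,\bw)$. Then $\Theta_p(z,y)\to\bE[e^{-z\bx-y\bw}]$, and $\bP(\bx>0)>0$.
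\end{proof}

\subsection{Proofs of Theorem \ref{th:conv} and Corollary \ref{cor:mass}}

\noindent\textbf{Proof of Theorem \ref{th:conv}\,$(i)$.}
Let $\bm_p\to\bm$ in law for $\dera$. If $\bm$ is a.s.\ a point, it is a GW forest with $N=0$. Otherwise, by \eqref{eq:Mr}, we can fix $h>0$ such that $\bP(M_0(\era_h\bm)>0)>0$. The set $\{M_0>0\}$ is open in $\bbT$. So, with probability bounded away from $0$ for large $p$, some tree of $\bm_p$ has mass more than $h$. We choose
\begin{equation}\label{eq:scale}
a_p=1/Q_p(M>h),\qquad\text{so that }\bnu_p(h)=1,
\end{equation}
and we check the assumptions of Lemma~\ref{lem:comp}.

The probability just mentioned equals $1-\Theta_p(1,0)$. The total masses are tight by \textbf{F4}, hence so are the $W_p$. The number of trees with mass more than $h$ is binomial with parameters $N_p$ and $1/a_p$, and it is at most $\langle\bm_p\rangle/h$. So $N_p/a_p$ is tight. This gives $(c)$, and therefore $(b)$.

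The forest $\era_h\bm_p$ has at most $\langle\bm_p\rangle/h$ leaves, so its number of edges is tight. By Lemma~\ref{lem:GW}\,$(iii)$, its edge lengths are exponential with rate $\psi_p'(1)$. If this rate tended to $\infty$ along a subsequence, then $\era_h\bm$ would be a point, contrary to the choice of $h$. If it tended to $0$, the heights of the $\era_h\bm_p$ would not be tight, contrary to \textbf{F4}. This gives $(a)$.

By Lemma~\ref{lem:comp} and Theorem~\ref{th:IP}, $\bm$ is a GW forest or a L\'evy forest. In the second case we may take the pair to be reduced, by Lemma~\ref{lem:pair}\,$(iv)$. There are three possibilities.

\smallskip
\begin{compactenum}
\item[$-$] If $\nu=0$, then $\bm$ is a point.
\item[$-$] If $\nu$ has finite mass $a>0$, then $\zeta_h(s,y)\to a(1-s)$ as $h\to0$. By \eqref{eq:erased} and Lemma~\ref{lem:cont}, $\era_h\bm$ converges in law to a GW forest. So $\bm$ is a GW forest.
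\item[$-$] If $\nu$ is infinite, then $\bm$ is not a GW forest. Indeed, the root degree of $\era_h\bm$ is mixed Poisson with parameter $\bx\bnu(h)$, and this is not tight as $h\to0$.
\end{compactenum}

\smallskip
It remains to prove uniqueness. Suppose that two reduced infinite pairs give the same law. The law of a minimal GW forest with $\bP(N>0)>0$ determines the law of $(N,W)$. It also determines $G$: this is read from the first edge of a uniformly chosen tree and the vertex at its top. By \eqref{eq:masslaw}, applied to values $h\to0$ that are regular for both pairs, the two measures $\nu$ are proportional. After rescaling, they are equal. Now $\zeta_h(1-z/\bnu(h),y)\to z$ as $h\to0$. So \eqref{eq:erased} shows that the transforms of $\era_h\bm$ at scale $\bnu(h)$ converge to $(\Psi,\Theta)$. Hence the two pairs coincide. \hfill$\blacksquare$

\medskip\noindent\textbf{Proof of Theorem \ref{th:conv}\,$(ii)$ and $(iii)$.}
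Suppose that $\bm_p\to\bm$ in law for $\dera$. We fix a regular $h$ and we set $a_p=\bnu(h)/Q_p(M>h)$, which is a constant multiple of \eqref{eq:scale}. The previous proof applies to every subsequence. As $\bm$ is not a GW forest, Lemma~\ref{lem:comp} shows that $a_p\to\infty$. It also shows that every subsequence has a further subsequence along which $(\Psi_p,\Theta_p)$ converges to a L\'evy pair $(\Psi',\Theta')$. We mark the objects attached to this pair with a prime.

By $(i)$, the reduction of $(\Psi',\Theta')$ is a rescaling of $(\Psi,\Theta)$. In particular, $\nu'=\lambda\nu$ for some $\lambda>0$. Since $h$ is not an atom of $\nu'$, we have $\bnu'(h)=\lim\bnu_p(h)=\bnu(h)$. So $\lambda=1$, and
\begin{equation}\label{eq:red}
(\Psi',\Theta')(z+\bc'y,y)=(\Psi,\Theta)(z,y),\qquad\Phi'(y)=\Phi(y)+\bc'y.
\end{equation}
We set $\bc_p=(\Phi_p(1)-\Phi(1))_+$. Along each such subsequence, $\bc_p\to\bc'$, and \eqref{eq:shift} holds by local uniform convergence. So $(\bc_p)$ is bounded, and \eqref{eq:shift} holds along the whole sequence.

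If moreover $\bm_p\to\bm$ for $\dGP$, then $\bc'=0$ for each of these subsequences, by Theorem~\ref{th:IP}\,$(ii)$. Then \eqref{eq:hyp} holds. The converse implication in $(ii)$ is part of Theorem~\ref{th:IP}.

Finally, assume \eqref{eq:shift}. We check the assumptions of Lemma~\ref{lem:comp}. Taking $y=0$ gives $\psi_p\to\psi$, which implies $(a)$ by convexity. If $z>\Phi(y)$, then $\Psi_p(z+\bc_py,y)>0$ for large $p$, i.e.\ $\Phi_p(y)<z+\bc_py$. This gives $(b)$. Condition $(c)$ follows from $\Theta_p(z,y)\ge\Theta_p(z+\bc_py,y)\to\Theta(z,y)$ and $\Theta_p(1,0)\to\Theta(1,0)<1$.

So every subsequence has a further one along which $(\Psi_p,\Theta_p)$ converges to a L\'evy pair $(\Psi',\Theta')$ and $\bc_p$ converges to some $\bc'$. Then \eqref{eq:red} holds. Since $\Phi$ has no drift, $\bc'$ is the drift of $\Phi'$. Thus $(\Psi,\Theta)$ is the reduction of $(\Psi',\Theta')$, and Theorem~\ref{th:IP}\,$(i)$ gives $\bm_p\to\bm$ along this subsequence. This proves $(iii)$. \hfill$\blacksquare$

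\medskip\noindent\textbf{Proof of Corollary \ref{cor:mass}.}
Under \eqref{eq:hyp}, we have $\bE[e^{-y\langle\bm_p\rangle}]\to\Theta(\Phi(y),y)$, which gives the direct implication.

Conversely, suppose that the total masses converge as stated. Then the assumptions of Lemma~\ref{lem:comp} hold. Any subsequential limit is a L\'evy pair $(\Psi,e^{-x_0z})$ with $\Psi(\cdot,0)=\psi$ and $\Phi=\psi^{-1}$. The equation $\Psi(\Phi(y),y)=0$ then reads
\[\kappa+\int e^{-x\psi^{-1}(y)}\,\frac{1-e^{-yw}}{y}\,\Pi(dx,dw)=1,\qquad y>0.\]
For $w>0$, the integrand is strictly decreasing in $y$. Hence $\Pi(w>0)=0$ and $\kappa=1$, i.e.\ $\Psi(z,y)=\psi(z)-y$. As every subsequential limit is the same, \eqref{eq:hyp} follows. \hfill$\blacksquare$

{\small
\begin{thebibliography}{99}
\bibitem{Al} \textsc{Aldous, D.} The continuum random tree III. \emph{Ann. Probab.} 21 (1993), 248--289.
\bibitem{BC} \textsc{B\'enilan, Ph., and Crandall, M. G.} Regularizing effects of homogeneous evolution equations. In \emph{Contributions to Analysis and Geometry}, Johns Hopkins Univ. Press, 1981, 23--39.
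\bibitem{Bi} \textsc{Billingsley, P.} \emph{Convergence of Probability Measures}, 2nd ed. Wiley, 1999.
\bibitem{DLG} \textsc{Duquesne, T., and Le Gall, J.-F.} Random trees, L\'evy processes and spatial branching processes. \emph{Ast\'erisque} 281 (2002).
\bibitem{DW19} \textsc{Duquesne, T., and Winkel, M.} Hereditary tree growth and L\'evy forests. \emph{Stochastic Process. Appl.} 129 (2019). arXiv:1211.2179.
\bibitem{DW} \textsc{Duquesne, T., and Winkel, M.} Mass erasure on measured $\bbR$-trees, applications to L\'evy forests. arXiv:2608.09856 (2026).
\bibitem{EPW} \textsc{Evans, S. N., Pitman, J., and Winter, A.} Rayleigh processes, real trees, and root growth with re-grafting. \emph{Probab. Theory Related Fields} 134 (2006), 81--126.
\bibitem{Gl} \textsc{Gl\"uckstad, M.} Mass erasure on infinitely measured $\bbR$-trees I: construction and limit theorems. arXiv:2609.16950 (2026).
\bibitem{Gu} \textsc{Guirardel, V.} Core and intersection number for group actions on trees. arXiv:math/0407206. French version in \emph{Ann. Sci. \'Ecole Norm. Sup.} 38 (2005).
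\bibitem{LPZ} \textsc{Lang, U., Pav\'on, M., and Z\"ust, R.} Metric stability of trees and tight spans. \emph{Arch. Math.} 101 (2013). arXiv:1303.6826.
\bibitem{LGLJ} \textsc{Le Gall, J.-F., and Le Jan, Y.} Branching processes in L\'evy processes: the exploration process. \emph{Ann. Probab.} 26 (1998), 213--252.
\bibitem{Sa} \textsc{Sato, K.} \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge Univ. Press, 1999.
\bibitem{We} \textsc{Weill, M.} Regenerative real trees. \emph{Ann. Probab.} 35 (2007). arXiv:math/0511172.
\end{thebibliography}
}

\end{document}
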